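# Stress Response of Granular Systems with Torque Balance and Coulomb Friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-scale response of a disordered packing to body forces when force balance, torque balance, the absence of tension and Coulomb friction are all imposed grain by grain. The packing may be any stationary, ergodic, locally rigid network of contacts of finite strength that can carry a prestress, in any dimension $d\ge2$. We prove that the coarse-grained stress in the force network ensemble concentrates on the maximizers of a deterministic entropy functional, and that the entropy density is strictly concave inside the yield surface. Wherever the material has not yielded, the stress is therefore a continuous function of the symmetric gradient of a potential, although no force law is assumed. If the ensemble carries a Gaussian weight, however weak, the response to small loads is that of linear elasticity at almost every prestress.

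## 1 Introduction

The equations of equilibrium do not determine the stress in a static granular material. An elastic solid supplies the missing equations through its force law, but nearly rigid grains have no usable force law at their contacts. The closures proposed in its place lead to elliptic, parabolic or hyperbolic equations, with very different responses to a load [1].

Ramola and Chakraborty [2] built a response that satisfies vector force balance on a disordered planar network. They placed a potential on the grains, determined by the graph Laplacian equation $\square^2\phi=-f^{\rm body}$, and took its differences as the changes of the contact forces. This construction does not enforce torque balance or the inequalities at the contacts. They left these constraints open, along with the continuum limit.

All the constraints are present in the force network ensemble [3], the uniform measure on the allowed forces of a fixed packing. Ostojic and Panja [4] simulated it on two lattices and found an elastic-like response at large distances. Field theories reach elastic equations for amorphous packings by expanding an action [5,6], or by postulating a linear "dielectric" law in the vector charge theory [7]. We know of no derivation of a constitutive law from the constrained ensemble on a disordered network.

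On the rigorous side, variational principles are known for Gibbs measures of displacements whose potentials obey growth conditions, on lattices [8] and on random graphs [9]. The ensemble on the frictionless triangular lattice is equivalent to the random hive model, for which Narayanan and Sheffield [10] proved a large deviation principle. Narayanan and Vu [11] recently proved that its entropy is strictly concave. Their work is the closest to ours. It uses lattice translation invariance and a scalar planar potential, and treats unbounded forces without friction or body forces.

In this paper we derive the response for disordered packings, with or without friction, in every dimension. The result is a nonlinear continuum counterpart of the Laplacian equation that incorporates all the constraints. Our proof of strict concavity shares an outline with [11]: bound the small margins, construct finite rearrangements, and show that an affine entropy would make two sets of rearrangements coincide. We replace the planar potential by a duality argument based on rigidity, and optimal transport by the equality case of the Brunn–Minkowski inequality on blocks.

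## 2 Local Constraints on a Disordered Network

In this section we set out the constraints, the assumptions on the packing, and some examples.

### 2.1 Force and Torque Balance

Grain $g$ has centre $x_g$. A contact $c=(g,g')$ lies at the point $y_c$ and has branch vector $\ell_c=x_{g'}-x_g$. It exerts a force $f_c$ on $g$ and $-f_c$ on $g'$. The force lies in a subspace $V_c$, which is $\mathbb R^d$ with friction and the normal line without it. Let $\Pi_c$ be the orthogonal projection on $V_c$.

A *virtual motion* $\phi$ assigns to each grain an infinitesimal rigid motion $\phi_g$, that is, an affine map with antisymmetric linear part. We put
$$(\square\phi)_c=\Pi_c(\phi_{g'}-\phi_g)(y_c).$$
Forces and torques balance on a set of grains, under body forces $b_g$ applied at the centres, exactly when
$$\langle f,\square\phi\rangle:=\sum_c f_c\cdot(\square\phi)_c=\sum_g b_g\cdot\phi_g(x_g) \tag{2.1}$$
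for every finitely supported $\phi$ that vanishes off that set.

### 2.2 Inequality Constraints

A field $f$ is *admissible*, written $f\in K$, if $f_c\in K_c$ at every contact. Here $K_c$ is a convex body in $V_c$. The main example is the Coulomb cone, cut off at a crushing force:
$$0\le f_n\le f_{\max},\qquad |f_t|\le\mu_c f_n .$$
We choose units so that each $K_c$ lies in the ball of radius $1/2$. The *margin* of $f$ at $c$ is the distance from $f_c$ to $V_c\setminus K_c$, a concave function on $K_c$. A field *has margin* $\eta$ if its margins are all at least $\eta$.

### 2.3 Disordered Packings

The packing, with its sets $K_c$, is random. Its law $\mathbb P$ is stationary and ergodic under translations of $\mathbb R^d$. We assume the following, with deterministic constants.

**(H1) Bounded geometry.** Contact points lie within distance $1$ of the centres of their grains. Each unit cube contains at least one centre, and a bounded number of centres and contacts.

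**(H2) Local rigidity.** For each $a$ there are $a'$ and $C$ with this property. For every point $z$ and virtual motion $\phi$, some rigid motion $\rho$ satisfies
$$|(\phi_g-\rho)(x_g)|+\sum_{c\ni g}|\Pi_c(\phi_g-\rho)(y_c)|\le C\sum_{|y_c-z|\le a'}|(\square\phi)_c|$$
for all grains with $|x_g-z|\le a$.

**(H3) Prestress.** There is a *safe prestress* $p^*$. By this we mean a measurable, translation-covariant force field that balances every grain without load and has a deterministic positive margin.

No independence or mixing is required. The following packings qualify, either without friction or with random friction coefficients bounded away from zero.

1. Triangular packings of disks with random vacancies at least four diameters apart. Normal forces equal to $2$ around the rim of each vacancy and $1$ elsewhere are balanced.
2. Disk packings with triangular voids and radii bounded above and below. These include bidisperse packings built on random square–triangle tilings [12], which need have no underlying lattice. Take each normal force equal to the distance between the incentres of the two adjacent triangles of centres. The segments joining incentres are perpendicular to the branch vectors and close up around each disk, so these forces balance.
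3. Randomly stacked close packings of spheres, with equal normal forces.

A small multiple of these forces gives (H3). For (H2), the centres form triangles glued along edges, or tetrahedra and octahedra glued along faces, and each piece is infinitesimally rigid. This suffices without friction.

With friction we must also exclude spins about fixed centres. Touching disks counter-rotate, which is impossible around a triangle. For a tetrahedron of spheres, each sum $\omega_i+\omega_j$ of spins is parallel to the edge $ij$. The sum of all four spins then lies in the three planes spanned by pairs of opposite edges, so it is zero. Hence every pair sum vanishes, and so does every spin. The constants are uniform because the local configurations form a compact family.

## 3 Response to Body Forces

In this section we define the ensemble and state the results.

### 3.1 The Ensemble

Let $D=(-\frac12,\frac12)^d$ and $Q_n=nD$. All cubes are parallel to the axes. A field *in a cube* $Q$ is defined on the contacts in $Q$. A grain is *free in* $Q$ if its centre is in $Q$ and farther than $1$ from $\partial Q$. The other grains act as walls.

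A *self-stress in* $Q$ balances the free grains without load. We write $H_Q$ for the space of fields in $Q$ that, extended by zero, balance every grain without load. These are the internal rearrangements of $Q$.

If $Q$ has side $n$ and centre $x$, the rescaled stress is the measure
$$\sigma_Q[f]=n^{-d}\sum_{y_c\in Q}f_c\otimes\ell_c\;\delta_{(y_c-x)/n}.$$
Let $\bar\sigma_Q[f]$ be the symmetric part of its total mass. Testing (2.1) with the translations $\phi_g=\alpha x_g$, for a constant matrix $\alpha$, shows that $\bar\sigma_Q$ vanishes on $H_Q$. We measure weak closeness by $\|\nu\|_*=\sup\int\psi\cdot d\nu$, over $|\psi|\le1$ with $\operatorname{Lip}\psi\le1$.

Fix a continuous body force $b$ on $\bar D$ and a symmetric tensor $\Sigma$. Apply the forces $b_g=b(x_g/L)/(\varrho L)$ in $Q_L$, where $\varrho$ is the number density of grains. Let $P_L$ be the set of admissible fields that balance the free grains and have $\bar\sigma_{Q_L}[f]=\Sigma$. For $\beta\ge0$, define
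$$\mu_L(df)=Z_L^{-1}\,1_{P_L}(f)\,e^{-\frac\beta2\sum_c|f_c|^2}\,df ,$$
where $df$ is Euclidean volume on the affine space given by the equality constraints.

The case $\beta=0$ is the force network ensemble. If $\beta>0$ and only vector force balance is kept, the mean force is the least-squares solution of the balance equations. That solution is the Laplacian response of [2].

### 3.2 Continuum Limit

Let $\mathcal C$ be the set of bounded symmetric fields on $D$ with $\nabla\cdot\sigma=-b$ and $\int_D\sigma=\Sigma$.

**Theorem 1 (variational principle).** *Assume (H1)–(H3). There are a bounded open convex set $Y$ of symmetric tensors and a concave, upper semicontinuous function $s$, finite on $Y$ and equal to $-\infty$ off $\bar Y$, with the following property. They depend only on $\mathbb P$ and $\beta$.*

*Suppose the load is safe, meaning that some $\sigma^0\in\mathcal C$ takes its values in a compact subset of $Y$. Then*
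$$L^{-d}\log Z_L\longrightarrow\max_{\sigma\in\mathcal C}\int_D s(\sigma)\qquad\text{in probability.}$$
*Let $\mathcal M$ be the set of maximizers. For every $\delta>0$ there is $\kappa>0$ such that, with $\mathbb P$-probability tending to one,*
$$\mu_L\big(\operatorname{dist}_*(\sigma_{Q_L}[f],\mathcal M)\ge\delta\big)\le e^{-\kappa L^d}.$$

We call $\partial Y$ the yield surface. Concavity alone would allow $s$ to have flat pieces, and the response could then remain undetermined for arbitrarily small loads. The next theorem excludes this.

**Theorem 2 (strict concavity).** *For every $\beta\ge0$, including $\beta=0$, the function $s$ is strictly concave on $Y$. Moreover $s(\tau)+c\beta|\tau|^2$ is concave for some $c>0$.*

Define
$$W(\alpha)=\sup_\tau\,[s(\tau)+\alpha:\tau],\qquad \mathcal E=\{\alpha:\partial W(\alpha)\cap Y\ne\emptyset\}.$$
Write $e(\phi)$ for the symmetric gradient of a vector field. If this is a finite measure, $\phi$ is said to have bounded deformation, and $e(\phi)$ denotes the absolutely continuous part.

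**Theorem 3 (constitutive law).**

*(a) The set $\mathcal E$ is open and $W$ is $C^1$ on it. For each safe load there is a potential $\phi$ of bounded deformation such that every maximizer satisfies*
$$\nabla\cdot\sigma=-b\ \text{ in }D,\qquad \sigma=\nabla W(e(\phi))\ \text{ a.e. on }\{e(\phi)\in\mathcal E\}. \tag{3.1}$$
*Almost everywhere off this elastic region, $\sigma\in\partial Y$. If $\beta>0$, the maximizer is unique.*

*(b) For almost every $\Sigma\in Y$, the compliance $\Lambda=-\nabla^2s(\Sigma)$ exists. For such $\Sigma$ and any $b$, the load $\epsilon b$ is safe for small $\epsilon$, and its elastic region has volume $1-O(\epsilon^2)$.*

*(c) Suppose also that $\Lambda$ is positive definite, which is automatic if $\beta>0$. Then the maximizers for $\epsilon b$ satisfy $(\sigma_\epsilon-\Sigma)/\epsilon\to\tau$ in $L^2$, where $\tau$ is the unique solution of*
$$\nabla\cdot\tau=-b,\qquad \Lambda\tau=e(\phi),\qquad \int_D\tau=0,\qquad \phi\in H^1\text{ affine on }\partial D. \tag{3.2}$$

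Equation (3.1) takes the place of $\square^2\phi=-f^{\rm body}$. Equation (3.2) is the static linear law postulated in [7].

Below, $C$ and $c$ are positive deterministic constants independent of the sizes of the cubes. A subscript $\eta$ shows dependence on a margin.

## 4 Restoring Balance

In this section we show that a small imbalance can be repaired by forces that are small at *every* contact. The inequalities make this uniform control necessary.

### 4.1 Interpolating Virtual Motions

Given $\phi$, take the rigid motions $\rho_z$ of (H2) for $z\in\mathbb Z^d$, with $a$ large. Put $u(x)=\sum_z\theta(x-z)\rho_z(x)$, where the translates of $\theta$ form a smooth partition of unity.

The difference of neighbouring $\rho_z$ is affine. It is controlled by (H2) at $d+1$ well-spread centres, and hence on the whole neighbourhood. Therefore, in each unit cube,
$$|e(u)|,\ \ |\nabla^2u|,\ \ |(\phi_g-u)(x_g)|,\ \ |\Pi_c(\phi_g-u)(y_c)|\ \le\ C\sum_{c'\ \rm near}|(\square\phi)_{c'}|, \tag{4.1}$$
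where the sum is over contacts within a bounded distance.

Let $U$ be a fixed cube or cubic annulus. Let $E$ be the sum of $|\square\phi|$ over the contacts within a sufficiently large fixed distance of $nU$. We use two facts from [13]. First, $\|v\|_{L^1(U)}\le C\|e(v)\|_{L^1(U)}$ after a rigid motion is subtracted from $v$, and no subtraction is needed if $v$ has compact support. Second, a set on which both norms are bounded is precompact in $L^1(U)$. We may thus normalize $\phi$ and $u$ so that $\|u\|_{L^1(nU)}\le CnE$.

**Lemma 1.** *Attach vectors $w_j$, with $|w_j|\le1$, to centres or contact points $z_j\in nU$ at distance at least $d$ from the boundary. Put $\nu=n^{-d}\sum_j w_j\delta_{z_j/n}$. Then*
$$\Big|\sum_j w_j\cdot u(z_j)\Big|\le\varpi(\|\nu\|_*+1/n)\,nE,$$
*where $\varpi$ is a bounded deterministic function with $\varpi(0+)=0$.*

*Proof.* Interpolation on $nU$ gives
$$\|\nabla u\|_1\le C(n^{1/2}\|\nabla^2u\|_1+n^{-1/2}\|u\|_1)\le Cn^{1/2}E .$$
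Spread each $w_j$ uniformly over the unit cube centred at $z_j$, obtaining a bounded density $w$. By this estimate and (4.1), the sum equals $\int w\cdot u+O(n^{1/2}E)$.

The function $v(x)=n^{d-1}u(nx)/E$ lies in a fixed compact subset of $L^1(U)$, and $\int w\cdot u=nE\int_Uw(nx)\cdot v(x)\,dx$. Approximating that compact set by finitely many Lipschitz functions proves the claim. ∎

### 4.2 Corrective Forces

We use the Hahn–Banach theorem in the following form. Suppose a linear functional on a space of virtual motions is bounded by $\gamma\sum_{c\in\mathcal N}|(\square\phi)_c|$. Then it equals $\langle k,\square\phi\rangle$ for a field $k$ supported on $\mathcal N$ with $\|k\|_\infty\le\gamma$.

We also need a summation by parts. Let $\chi$ be smooth and vary on scale $n$. Let $\Delta$ be bounded, and balanced without load on each grain where $\chi(x_g)\phi_g\ne0$. Write $(\chi\Delta)_c=\chi(y_c)\Delta_c$, and let $\Delta_{g,c}$ be the force on $g$. Then
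$$\begin{aligned}\langle\chi\Delta,\square\phi\rangle&=-\sum_g\sum_{c\ni g}\big(\chi(y_c)-\chi(x_g)\big)\,\Delta_{g,c}\cdot\phi_g(y_c)\\&=-\sum_c\big(\chi(x_{g'})-\chi(x_g)\big)\,\Delta_c\cdot u(y_c)+O(E/n).\end{aligned} \tag{4.2}$$
The first line uses balance. The second uses (4.1), with $nU$ containing the nonzero terms.

**Lemma 2.** *Let $Q$ have side $n\ge n_0$, a constant. Let $Q'$ be the concentric cube of side $n/4$.*

*(a) Let $\Delta$ be a self-stress in $Q$ with $\|\Delta\|_\infty\le1$. There is an element $\chi\Delta+k$ of $H_Q$ with $0\le\chi\le1$ and $\|k\|_\infty\le C$, such that $\chi=1$ and $k=0$ on $Q'$. Moreover $\|k\|_\infty\to0$ uniformly as $\|\sigma_Q[\Delta]\|_*+1/n\to0$.*

*(b) Any body forces $b_g$ on the free grains are balanced by a field in $Q$ with $\|k\|_\infty\le Cn\max|b_g|$.*

*(c) For every symmetric $\tau$ there is a self-stress $k$ in $Q$ with $\bar\sigma_Q[k]=\tau$ and $\|k\|_\infty\le C|\tau|$.*

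*Proof.* Centre $Q$ at the origin.

(a) Let $\chi$ equal $1$ on $\frac12Q$ and vanish off $\frac34Q$. Take $U=\frac78D\setminus\frac38\bar D$. The left side of (4.2) is unchanged when a common rigid motion is subtracted from all the $\phi_g$.

Apply Lemma 1 to the bounded vectors $w_c=n(\chi(x_{g'})-\chi(x_g))\Delta_c$. They satisfy $\|\nu\|_*\le C\|\sigma_Q[\Delta]\|_*+C/n$. Hence $|\langle\chi\Delta,\square\phi\rangle|\le\gamma E$, with $\gamma$ bounded and tending to zero as claimed. The sum $E$ involves only contacts in $Q\setminus Q'$, and Hahn–Banach supplies $k$.

(b) If $\phi$ vanishes off the free grains, then $u$ has compact support in $2Q$. Lemma 1 and (4.1) bound the right side of (2.1) by $CnE\max|b_g|$.

(c) Consider motions that equal the translation $\alpha x_g$ on the grains that are not free, with $\alpha$ symmetric. Then $u-\alpha x=O(|\alpha|)$ on the boundary of a cube larger than $Q$ by a fixed distance. Integrating $e(u)$ over that cube gives
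$$n^d|\alpha|\le C\sum_{y_c\in Q}|(\square\phi)_c|+Cn^{d-1}|\alpha| .$$
The last term is absorbed for large $n$. Now represent the functional $n^d\alpha:\tau$ by Hahn–Banach. Testing with $\alpha=0$ shows that $k$ is a self-stress. Testing with $\phi_g=\alpha x_g$ on all grains gives its mean stress. ∎

## 5 Entropy of Force Networks

In this section we construct $s$ and prove Theorem 1. Besides the Prékopa–Leindler inequality and the log-concavity of marginals [14], we use two results.

- An $N$-dimensional central section of a cube $[-t,t]^M$ has volume at least $(2t)^N$ (Vaaler [15]).
- The maximum of a log-concave density on $\mathbb R^N$ is at most $e^N$ times its value at the mean (Fradelizi [16]).

### 5.1 Decomposition into Blocks

For an admissible field in a cube $B$, define
$$S_B(f)=|B|^{-1}\log\int_{H_B}1_K(f+h)\,e^{-\frac\beta2\|f+h\|_2^2}\,dh .$$
This function is concave. The domain of integration lies in a ball of radius $C|B|^{1/2}$ and has dimension at most $C|B|$, so $S_B\le C$. Vaaler's bound gives $S_B\ge-C_\eta$ on fields of margin $\eta$. Applying this with $\eta/2$ and using concavity, we see that $S_B$ is $C_\eta$-Lipschitz in $\|\cdot\|_\infty$ on fields of margin $\eta$.

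Let $Q$ have side $n\ge r^2$, with $r$ large. Its *blocks* are the cubes of a grid of mesh $r$ that lie in $Q$. Put
$$\mathcal A(f)=n^{-d}\sum_B|B|\,S_B(f).$$
Let $H\supset H_Q$ be a linear space of self-stresses in $Q$, and let $P$ be the admissible part of a translate of $H$. For $G\subset P$, write $Z(G)=\int_Ge^{-\beta\|f\|_2^2/2}df$.

**Lemma 3.** *Let $\epsilon_r=r^{-1}\log r$.*

*(a) $n^{-d}\log Z(G)\le\sup_G\mathcal A+C\epsilon_r$.*

*(b) $n^{-d}\log Z(P)\le\mathcal A(\bar f)+C\epsilon_r$, where $\bar f$ is the mean of the weighted measure on $P$.*

*(c) $n^{-d}\log Z(P)\ge\mathcal A(f)-C_\eta\epsilon_r$ if $f\in P$ has margin $\eta$.*

*Proof.* The spaces $H_B$ are mutually orthogonal. Write $H=H_0\oplus H_1$ orthogonally, with $H_0=\bigoplus_BH_B$. An element of $H$ that vanishes outside the blocks and within distance $2$ of their boundaries belongs to $H_0$. Hence $N=\dim H_1\le Cn^d/r$.

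The integral over the fibre $f+H_0$ is $e^{n^d\mathcal A(f)}$ times the weight of the contacts outside the blocks. That weight lies between $e^{-Cn^d/r}$ and $1$. The projection of $P$ on $H_1$ lies in a ball of radius $Cn^{d/2}$, whose volume is at most $e^{Cn^d\epsilon_r}$. This proves (a). Fradelizi's inequality for the marginal on $H_1$ then gives (b).

For (c), integrate only over the fibres through $f+y$, with $y\in H_1$ and $\|y\|_\infty\le\eta/r$. These $y$ fill a volume at least $(c\eta/r)^N$. On them $\mathcal A(f+y)\ge\mathcal A(f)-C_\eta/r$. ∎

### 5.2 Thermodynamic Limit

Let $p$ be a safe prestress. By the ergodic theorem, $\sigma_{Q_n}[p]$ converges weakly to a constant $\sigma_p$. Torque balance makes $\sigma_p$ symmetric.

Average Lemma 3(c), with $H=H_{Q_n}$, over the offsets of the grid. The ergodic theorem gives, almost surely,
$$\liminf_nS_{Q_n}(p)\ge\mathbb E\,S_{Q_r}(p)-C_\eta\epsilon_r. \tag{5.1}$$
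Bounded random variables whose lower limit is at least the upper limit of their means converge in $L^1$ to a constant. Hence $S_{Q_n}(p)\to\mathcal S(p)$ in $L^1$, with $\mathcal S(p)$ deterministic. Define
$$Y=\{\sigma_p:\ p\text{ safe}\},\qquad s(\tau)=\sup\{\mathcal S(p):\ p\text{ safe},\ \sigma_p=\tau\}.$$
The set $Y$ is bounded and convex. The function $s$ is concave and bounded above, and we extend it to $\bar Y$ by upper semicontinuity.

We will twice turn finite fields into covariant ones. Let $f^n(\omega)$ be uniformly bounded self-stresses in $Q_n$, chosen measurably in the packing $\omega$ and extended by $p^*$. Put
$$p^n_c(\omega)=n^{-d}\int_{Q_n}f^n_{c+x}(\omega+x)\,dx, \tag{5.2}$$
where $+x$ denotes translation. Take a weak-$*$ limit point $p$ of these bounded functions of $(\omega,c)$.

At a fixed grain, the failures of balance and of covariance are $O(1/n)$. Thus $p$ is balanced and has a covariant version. It inherits any common margin of the $f^n$, and $\sigma_p=\lim\mathbb E\,\bar\sigma_{Q_n}[f^n]$ along the subsequence.

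Applied to Lemma 2(c), this gives bounded covariant balanced fields with any prescribed mean stress. Adding small multiples of them to a safe prestress shows that $Y$ is open.

**Lemma 4.** *Let $F_Q(\alpha)$ be the supremum of $S_Q(f)+\alpha:\bar\sigma_Q[f]$ over admissible self-stresses in $Q$. Then $F_{Q_n}(\alpha)\to W(\alpha)$ in $L^1(\mathbb P)$.*

*Proof.* By (5.1), $\liminf F_{Q_n}\ge W$ almost surely. It remains to show that $\limsup\mathbb EF_{Q_n}\le W$.

Choose a measurable near-maximizer, and let $\bar f^n$ be the mean of its fibre under $H_{Q_n}$. Put $f^n=(1-\lambda)\bar f^n+\lambda p^*$ with $\lambda>0$ small. Lemma 3(b) and concavity give, for every $r$ and every offset,
$$F_{Q_n}(\alpha)\le\mathcal A(f^n)+\alpha:\bar\sigma_{Q_n}[f^n]+C(1+|\alpha|)\lambda+C\epsilon_r+o(1).$$
Average over offsets and apply (5.2), along a subsequence that realizes the upper limit. The limit $p$ is safe.

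The functional $\mathbb E\,S_{Q_r}$ is concave and norm-continuous on fields with a fixed margin, so it is weakly upper semicontinuous. Together with Jensen's inequality, this gives
$$\limsup_n\mathbb EF_{Q_n}(\alpha)\le\mathbb E\,S_{Q_r}(p)+\alpha:\sigma_p+C(1+|\alpha|)\lambda+C\epsilon_r .$$
Let $r\to\infty$ and then $\lambda\to0$. ∎

### 5.3 Proof of Theorem 1

*Upper bound.* Let $f\in P_L$ and let $B$ be a block. By Lemma 2(b), a correction $k$ of size $O(r/L)$ turns $f$ into a self-stress in $B$. With $\lambda=Cr/L$, the field $(1-\lambda)(f+k)+\lambda p^*$ is a convex combination of $f$ and a field with a fixed positive margin. Concavity therefore gives
$$S_B(f)+\alpha:\bar\sigma_B[f]\le F_B(\alpha)+C(1+|\alpha|)\,r/L. \tag{5.3}$$

Let $\alpha(x)$ be a continuous symmetric field. Summing (5.3) over the blocks yields
$$\mathcal A(f)\le\int_DW(\alpha)-\int\alpha:d\sigma_{Q_L}[f]+\xi. \tag{5.4}$$
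The error $\xi$ does not depend on $f$. By Lemma 4 and stationarity, $\mathbb E|\xi|\to0$ as $L\to\infty$ and then $r\to\infty$.

The weak limit points of $\sigma_{Q_L}[f]$, for $f\in P_L$, are uniformly bounded. They are symmetric by torque balance. Testing (2.1) with smooth translation fields shows that they belong to $\mathcal C$. They therefore lie in a weakly compact subset of $\mathcal C$.

Since $W$ is Lipschitz, continuous fields suffice in the duality formula
$$\int s(\sigma)=\inf_\alpha\int\big[W(\alpha)-\alpha:\sigma\big].$$
Hence $\int s$ is weakly upper semicontinuous and attains its maximum.

Cover the compact set of possible limits by finitely many neighbourhoods, each with a nearly optimal $\alpha$. Then (5.4) and Lemma 3(a) give the upper bound on $Z_L$. The same argument, applied to the limits at distance at least $\delta/2$ from $\mathcal M$, gives a strictly smaller exponential rate for those fields.

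*Lower bound.* Take a maximizer and mix it with a small fraction of $\sigma^0$. At an arbitrarily small cost in entropy, we obtain $\sigma\in\mathcal C$ with values in a compact convex set $Y_0\subset Y$.

Given $\delta>0$, triangulate a neighbourhood of $Y_0$ finely and mollify the barycentric coordinates with an even kernel. Choose a nearly optimal safe prestress $p^i$ at each vertex. This gives finitely many smooth functions $\lambda_i\ge0$ such that, on $Y_0$,
$$\sum_i\lambda_i(\tau)=1,\qquad\sum_i\lambda_i(\tau)\sigma_{p^i}=\tau,\qquad\sum_i\lambda_i(\tau)\mathcal S(p^i)\ge s(\tau)-\delta .$$
Let $\eta$ be a common margin of the $p^i$.

Now dilate and mollify $\sigma$. We obtain a field $\sigma'$, smooth near $\bar D$ and with values in $Y_0$, such that
$$\|\sigma'-\sigma\|_1\le\epsilon,\qquad\|b'-b\|_\infty\le\epsilon,\qquad b':=-\nabla\cdot\sigma' .$$
Here $\epsilon$ may be taken as small as we wish, with $\eta$ fixed. The field
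$$f_c=\sum_i\lambda_i\big(\sigma'(y_c/L)\big)\,p^i_c$$
has margin $\eta$.

Let $\phi$ be supported on the free grains. By (4.1) and (4.2), the difference between the two sides of (2.1) for the load $b'$ is
$$L^{-1}\sum_j w_j\cdot u(z_j)+O(E/L),$$
with bounded $w_j$. By the ergodic theorem, the associated measure $\nu$ converges weakly to $-(\nabla\cdot\sigma'+b')1_D=0$. Lemma 1 and Hahn–Banach therefore restore exact balance with a correction of size $o(1)$.

Lemma 2(b,c) then changes $b'$ to $b$ and the mean stress to $\Sigma$, with corrections of size $C\epsilon+o(1)$. The resulting field belongs to $P_L$ and has margin $\eta/2$.

Apply Lemma 3(c) to it. Concavity and the Lipschitz bound for $S_B$, together with the $L^1$ convergence of $S_{Q_r}(p^i)$, give
$$L^{-d}\log Z_L\ge\int s(\sigma')-\delta-C_\eta\epsilon-o(1)$$
in probability, as $L\to\infty$ and then $r\to\infty$. Letting $\epsilon$, $\delta$ and the fraction of $\sigma^0$ tend to zero, in this order, completes the proof. ∎

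## 6 Strict Concavity of the Entropy

In this section we prove Theorem 2.

For $\beta>0$, let $f^\perp$ be the component of $f$ orthogonal to $H_B$. Then $S_B(f)+\beta\|f^\perp\|_2^2/(2|B|)$ is concave. Also
$$|\bar\sigma_B[f]|^2=|\bar\sigma_B[f^\perp]|^2\le C\|f^\perp\|_2^2/|B| .$$
Thus $S_B+c\beta|\bar\sigma_B|^2$ is concave, and this property passes to $s$.

For the rest of the section $\beta=0$ and $b=0$. We write $\mu_\tau$ and $Z_L(\tau)$ when $\Sigma=\tau\in Y$. Theorem 1 and Jensen's inequality give $L^{-d}\log Z_L(\tau)\to s(\tau)$.

### 6.1 Contacts near Failure

By Lemma 2(c), with probability tending to one, $P=P_L$ contains a field $q$ with a fixed margin $\eta=\eta(\tau)>0$.

**Lemma 5.** *On this event, summing over the contacts farther than $n_0$ from $\partial Q_L$,*
$$\sum_c\mu_\tau(\text{margin at }c<t)\le C\eta^{-2}\,t\,L^d .$$

*Proof.* Let $\bar f$ be the centroid of $P$ and $m_c>0$ its margin at $c$. By Lemma 2(a), there is a rearrangement $h^c$ that equals $q-\bar f$ at $c$, has bounded size, and is supported within a bounded distance of $c$.

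Suppose $m_c\le\eta/2$. Let $X(f)\ge0$ be the distance from $f_c$ to a hyperplane supporting $K_c$ at a boundary point nearest to $\bar f_c$. Then $X$ has mean $m_c$, and $X(q)\ge\eta$. With $t=4m_c/\eta$ we have $X(f-th^c)\le X(f)-2m_c$. By Markov's inequality, $f-th^c\notin P$ with probability at least $1/2$.

The volume swept out of $P$ by this translation is at most $t\int_{\partial P}|h^c\cdot\hat n|$, where $\hat n$ is the outer unit normal within the direction space $H$ of $P$. Hence
$$\frac{\eta}{8m_c}\le\frac1{|P|}\int_{\partial P}|h^c\cdot\hat n| .$$

Because $q$ is interior to $K$, each normal cone of $P$ is the sum of the projections on $H$ of the normal cones of the individual $K_{c'}$ [17, §23]. At almost every $f\in\partial P$ this cone is a ray. Thus $\hat n$ is the projection of a vector $v$ normal to a single $K_{c'}$, and
$$\sum_c|h^c\cdot\hat n|\le C|v|\le C\eta^{-1}(f-q)\cdot\hat n .$$
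The divergence theorem gives $\int_{\partial P}(f-q)\cdot\hat n=|P|\dim H$. Including the contacts with $m_c>\eta/2$, we conclude that $\sum_c1/m_c\le C\eta^{-2}L^d$.

Finally, $f_c$ has a log-concave density $\pi$ on an affine space of dimension at most $d$. Fradelizi's inequality gives $\pi((1-\lambda)y+\lambda\bar f_c)\ge e^{-d\lambda}\pi(y)$. So $(1-\lambda)K_c+\lambda\bar f_c$ has probability at least $1-2d\lambda$. Its points have margin at least $\lambda m_c$. The probability of a margin below $t$ is therefore at most $2dt/m_c$. ∎

### 6.2 Rearrangements within a Block

The next lemma is deterministic. It says that a self-stress compatible with every rearrangement of a block must be small. Let $A=2d+1$, and let $Q^j$ be the cube of side $4^j$ centred at a point $x$.

**Lemma 6.** *Given $\eta>0$ there is $\delta>0$ such that the following holds for each $\epsilon_0>0$ and all large $J$. Let $f$ and $p$ be admissible self-stresses in a cube $B\supset Q^{2J}$. Suppose that*

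- *$p$ has margin $\eta$, and $f$ has margin $4^{-AJ}$ on $Q^{2J}$;*
- *$\|\sigma_{Q^j}[p-f]\|_*\le\delta$ for at least half of the integers $j\in(J,2J]$.*

*Put $\mathcal P=K\cap(f+H_B)$. If $\Delta$ is a self-stress in $B$ with $\mathcal P+\Delta\subset K$, then $|\Delta_c|<\epsilon_0$ at every contact within distance $1$ of $x$.*

*Proof.* We first find an element of $\mathcal P$ that equals $p$ on $Q^J$. Set $\gamma=\eta4^{-2A}/2$. Choose $\delta$ so that, for large $J$, Lemma 2(a) applied to $p-f$ gives $\|k\|_\infty\le\gamma$ at each of the good scales $j$.

On $Q^{2J}$ the field $f+\lambda(p-f)$ has margin
$$m(\lambda)=(1-\lambda)4^{-AJ}+\lambda\eta .$$
This increases with $\lambda$, and its slope is at least $\eta/2$ for large $J$.

Start from $\lambda=0$ and go through the good scales in decreasing order. Suppose an element of $\mathcal P$ equals $f+\lambda(p-f)$ on $Q^j$. Add to it
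$$(\lambda'-\lambda)\big(\chi(p-f)+k\big),\qquad\lambda'=\min\{1,\ \lambda+m(\lambda)/\gamma\}.$$
The term containing $\chi$ keeps the margin at least $m(\lambda)$, and the term containing $k$ has size at most $m(\lambda)$. The new field is thus in $\mathcal P$, and it equals $f+\lambda'(p-f)$ on $Q^{j-1}$.

Unless $\lambda'=1$, this step multiplies $m$ by at least $\eta/(2\gamma)=4^{2A}$. After $J/2$ such steps we would have $m\ge1>\eta$, which is impossible. So $\lambda=1$ is reached.

We now push this element along $\Delta$, noting that $\|\Delta\|_\infty\le1$. Suppose an element of $\mathcal P$ equals $p+t\Delta$ on $Q^j$, starting from $t=0$ and $j=J$. By hypothesis, $p+(t+1)\Delta$ is admissible on $Q^j$. By convexity, $p+t\Delta$ has margin $\eta/(t+1)$ there.

Lemma 2(a) gives a rearrangement of size at most $C$ that is supported in $Q^j$ and equals $\Delta$ on $Q^{j-1}$. We may add it with coefficient $\eta/(C(t+1))$. Each such step increases $(t+1)^2$ by at least $2\eta/C$.

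Continue down to a cube of fixed size. Then $p+t\Delta$ is admissible near $x$, with $t\to\infty$ as $J\to\infty$. Since $K_c$ has diameter at most $1$, we obtain $|\Delta_c|\le1/t$. ∎

### 6.3 Local Stress

Let $\mathcal F=\partial W(\alpha)$. This is the compact convex set on which $s(\tau)+\alpha:\tau$ is maximal. In the next lemma, $\mathbb E$ averages over the packing, over $f$ drawn from $\mu_\tau$, and over a uniformly placed cube $B\subset Q_L$ of side $r$.

**Lemma 7.** *If $\tau\in\mathcal F\cap Y$, then*
$$\lim_{r\to\infty}\limsup_{L\to\infty}\mathbb E\operatorname{dist}(\bar\sigma_B[f],\mathcal F)=0 .$$

*Proof.* Fix $\delta>0$. For $\tau'\notin\mathcal F$,
$$\inf_{\alpha'}[W(\alpha')-\alpha':\tau']=s(\tau')<W(\alpha)-\alpha:\tau' .$$
Block stresses are bounded. By compactness, finitely many tensors $\alpha'$ give a uniform gap $\kappa>0$ whenever $\operatorname{dist}(\tau',\mathcal F)\ge\delta$. Including $\alpha$ among them, the definition of $F_B$ gives
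$$S_B(f)+\alpha:\bar\sigma_B[f]\le W(\alpha)-\kappa\,1_{\{\operatorname{dist}(\bar\sigma_B[f],\mathcal F)\ge\delta\}}+\max_{\alpha'}|F_B(\alpha')-W(\alpha')| .$$
Sum over the blocks, and use $W(\alpha)-\alpha:\tau=s(\tau)$.

Consider the fields for which the indicator equals $1$ on a fraction at least $\delta$ of the blocks. By Lemmas 3(a) and 4, their entropy density is at most $s(\tau)-\kappa\delta+o(1)$ in probability, as $L\to\infty$ and then $r\to\infty$. Their probability therefore tends to zero. This holds uniformly in the offset of the grid, and $\delta$ is arbitrary. ∎

### 6.4 Proof of Theorem 2 for $\beta=0$

Suppose $s$ is affine on a nontrivial segment in $Y$, with midpoint $\tau$. Choose $\alpha$ with $\tau\in\mathcal F=\partial W(\alpha)$. Then $\mathcal F$ contains the segment. We can therefore write
$$\tau=\sum_{i=1}^mt_i\tau_i,\qquad m\ge2,\quad t_i>0,\quad\sum_it_i=1,$$
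with distinct extreme points $\tau_i$ of $\mathcal F$. The tensors $\tau_i^\epsilon=(1-\epsilon)\tau_i+\epsilon\tau$ belong to $\mathcal F\cap Y$, and
$$s(\tau)=\sum_it_i\,s(\tau_i^\epsilon). \tag{6.1}$$
We will find an extensive gain of entropy that contradicts (6.1).

*Step 1: most blocks are regular.* Draw $f^i$ from $\mu_{\tau_i^\epsilon}$. The mean of $\bar\sigma_B[f^i]$ tends to $\tau_i^\epsilon$ as $L\to\infty$. A probability measure on $\mathcal F$ whose mean is an extreme point is a point mass. Lemma 7 and compactness therefore give
$$\lim_{\epsilon\to0}\limsup_{r\to\infty}\limsup_{L\to\infty}\mathbb E\,|\bar\sigma_B[f^i]-\tau_i|=0. \tag{6.2}$$
Subdivide $B$ into a large fixed number of subcubes. The antisymmetric part of their stress is a boundary term, so (6.2) also holds for $\|\sigma_B[f^i]-\tau_i\|_*$.

Fix a safe prestress $f^0=p$ with $\sigma_p=\tau_0:=\tau$ and margin $\eta$. Take $\delta$ from Lemma 6, and put $a_0=|\tau_1-\tau_2|$.

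By (H1) there is $\epsilon_0>0$ with the following property. If $\|\Delta\|_\infty\le1$ and $|\bar\sigma_B[\Delta]|\ge a_0/4$ on a large cube $B$, then a fraction at least $\epsilon_0$ of the points of $B$ lie within distance $1$ of a contact with $|\Delta_c|\ge\epsilon_0$.

Use blocks of side $R$, with a uniformly random offset. For $0\le i\le m$, call a point $x\in B$ *regular for* $f^i$ if

- $Q^{2J}\subset B$, and $f^i$ has margin $4^{-AJ}$ on $Q^{2J}$;
- $\|\sigma_{Q^j}[f^i]-\tau_i\|_*\le\delta/2$ for all but at most $J/(2m+2)$ of the $j\in(J,2J]$.

Call the block $B$ *regular for* $f^i$ if

- $f^i$ has margin $R^{-d-1}$ on $B$, and $|\bar\sigma_B[f^i]-\tau_i|\le a_0/4$;
- all but a fraction at most $\epsilon_0/(2m+2)$ of its points are regular for $f^i$.

By Lemma 5, the two margin conditions fail with probabilities $O_\epsilon(4^{-J})$ and $O_\epsilon(R^{-1})$. The other conditions are controlled by (6.2), the ergodic theorem for $p$, and Markov's inequality. We can thus make the expected fraction of irregular blocks as small as we wish. We choose $\epsilon$ small, and then $J$, $R$ and $L$ large, in this order.

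*Step 2: regular blocks gain entropy.* Suppose $B$ is regular for $f^0,\dots,f^m$, and put $f=\sum_{i\ge1}t_if^i$. We claim that
$$\Gamma_B:=S_B(f)-\sum_{i\ge1}t_iS_B(f^i)>0 .$$

The fibres $\mathcal P_i=K\cap(f^i+H_B)$ have positive volume, and $\mathcal P=K\cap(f+H_B)$ contains $\sum_it_i\mathcal P_i$. Suppose $\Gamma_B=0$. Then equality holds in the multiplicative Brunn–Minkowski inequality, which forces the bodies to be translates of one another [18]. Thus
$$\mathcal P_i=\mathcal P+\Delta^i,\qquad\Delta^i\in f^i-f+H_B .$$

We have $|\bar\sigma_B[\Delta^1-\Delta^2]|\ge a_0/2$. So one of these two self-stresses, say $\Delta$, has $|\bar\sigma_B[\Delta]|\ge a_0/4$. By the choice of $\epsilon_0$, some point that is regular for all the $f^i$ lies within distance $1$ of a contact with $|\Delta_c|\ge\epsilon_0$.

At that point $f$ and $p$ satisfy the hypotheses of Lemma 6, and $\mathcal P+\Delta\subset K$. This is a contradiction, which proves the claim.

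For a fixed block, the tuples $(f^1,\dots,f^m)$ of admissible self-stresses for which it is regular form a compact set. The condition on the fraction of regular points is closed by Fatou's lemma. On this set $\Gamma_B$ is continuous, because of the margin $R^{-d-1}$.

Hence $\Gamma_B$ has a positive lower bound whenever $B$ is regular for $p$. This bound is a stationary random variable that does not depend on $L$. It exceeds a deterministic $\Gamma_0>0$ with probability as close to one as we wish.

*Step 3: the gains add up.* Apply Markov's inequality to Steps 1 and 2. For all large $L$, with probability at least $1/2$ over the packing and the offset, there are sets $G_i$ with $\mu_{\tau_i^\epsilon}(G_i)\ge1/2$ and the following property. For every choice of $f^i\in G_i$, at least half of the blocks have $\Gamma_B\ge\Gamma_0$. On the other blocks, concavity gives $\Gamma_B\ge0$.

The ensembles involved share the same direction space $H=H_0\oplus H_1$, and $\sum_it_if^i$ has mean stress $\tau$. The volume of its $H_0$-fibre is at least $e^{\Gamma_0L^d/4}$ times the weighted geometric mean of the volumes of the fibres through the $f^i$.

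Apply the Prékopa–Leindler inequality on $H_1$ to these fibre volumes, restricted to the projections of the $G_i$. It gives
$$\log Z_L(\tau)\ge\sum_it_i\log Z_L(\tau_i^\epsilon)+\tfrac14\Gamma_0L^d-\log2 .$$
Dividing by $L^d$ and letting $L\to\infty$ contradicts (6.1). ∎

## 7 Constitutive Law and Linear Response

In this section we deduce Theorem 3 by convex duality.

### 7.1 The Potential

Suppose $\partial W(\alpha)$ contained a point of $Y$ and a second point. Then $s$ would be affine on a segment in $Y$. By Theorem 2, $\partial W$ is therefore single-valued on $\mathcal E$. Upper semicontinuity of $\partial W$ shows that $\mathcal E$ is open and that $W$ is $C^1$ there. Uniqueness for $\beta>0$ follows from strong concavity.

Consider potentials that are a linear map plus a function in $C_c^\infty(D)$. The annihilator of their strains consists of the bounded symmetric fields with zero divergence and zero mean. Since $W$ is Lipschitz, Fenchel duality in $L^1$ gives
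$$\max_{\mathcal C}\int s=\inf_\phi\int\big[W(e(\phi))-\sigma^0:e(\phi)\big].$$

Take a minimizing sequence $\phi_n$, with strains $e_n$. Safety of the load gives $W(e)-\sigma^0:e\ge c|e|-C$, so $e_n$ is bounded in $L^1$. After removing rigid motions, a subsequence converges in $L^1$ to a field $\phi$ of bounded deformation.

For any maximizer $\sigma$, we have $\int\sigma:e_n=\int\sigma^0:e_n$. Hence the nonnegative function $W(e_n)-s(\sigma)-\sigma:e_n$ tends to zero in $L^1$. For $\tau\in Y$ and $0\le\zeta\in C_c^\infty(D)$, it follows that
$$\limsup_n\int\zeta\,\big[s(\tau)-s(\sigma)+(\tau-\sigma):e_n\big]\le0 .$$

The last term equals $-\int\phi_n\cdot[(\tau-\sigma)\nabla\zeta+\zeta b]$, so it converges. Now mollify $\sigma$ in the limiting expression and integrate by parts, as for the stress–strain pairing of [19]. The limit is $\int\zeta(\tau-\sigma):e(\phi)$, plus the integral of $\zeta$ against a measure dominated by a multiple of the singular strain.

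Taking absolutely continuous parts, and $\tau$ in a countable dense set, gives $\sigma\in\partial W(e(\phi))$ almost everywhere. This proves (a).

### 7.2 Small Loads

By Alexandrov's theorem, for almost every $\Sigma\in Y$,
$$\Psi(\tau):=s(\Sigma)+\nabla s(\Sigma):\tau-s(\Sigma+\tau)=\tfrac12\,\tau:\Lambda\tau+o(|\tau|^2).$$
Theorem 2 gives $\Lambda\ge2c\beta$.

Integrating each component of $-b$ in its own coordinate, and subtracting the mean, gives a bounded diagonal field $\tau^0$ with zero mean and $\nabla\cdot\tau^0=-b$. So $\epsilon b$ is safe for small $\epsilon$.

A maximizer $\Sigma+\epsilon\tau_\epsilon$ minimizes $\int\Psi(\epsilon\tau_\epsilon)$. Comparison with $\tau^0$ bounds this integral by $C\epsilon^2$. By Theorem 2 and convexity, $\Psi$ is bounded below by a positive constant on $\partial Y-\Sigma$. This proves (b).

If $\Lambda$ is positive definite, convexity gives $\Psi(\tau)\ge c|\tau|^2$ on the bounded set $\bar Y-\Sigma$. So $\tau_\epsilon$ is bounded in $L^2$.

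Let $I$ be the minimum of $\frac12\int\tau:\Lambda\tau$ over symmetric $L^2$ fields with zero mean and $\nabla\cdot\tau=-b$. Bounded fields are dense in this class, as one sees by dilating and mollifying $\tau-\tau^0$ and subtracting the mean. Put $\tau'_\epsilon=\tau_\epsilon1_{\{|\tau_\epsilon|\le\epsilon^{-1/2}\}}$. Then
$$\big(\tfrac12-o(1)\big)\int\tau'_\epsilon:\Lambda\tau'_\epsilon+c\|\tau_\epsilon-\tau'_\epsilon\|_2^2\le I+o(1).$$

The fields $\tau'_\epsilon$ and $\tau_\epsilon$ have the same weak limit points, and these satisfy the constraints. The inequality forces strong convergence of both to the unique minimizer $\tau$.

Finally, $\Lambda\tau$ is orthogonal to all symmetric fields with zero divergence and zero mean. By Korn's inequality, it is the strain of an $H^1$ field that is affine on $\partial D$. This is (3.2), and (c) follows. ∎

## 8 Discussion

We have derived a continuum law for the stress response of a disordered packing from the constraints at its contacts. The potential of the Laplacian framework survives in the limit, with two changes. Torque balance makes the stress depend only on its symmetric gradient. The inequalities produce a yield surface and an entropic relation between stress and strain.

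The result also bears on the localization of forces discussed in [2]. In the regime of Theorem 3(c), the response solves a strongly elliptic system with constant coefficients, and so is analytic away from the load. It cannot vanish on an open part of a connected unloaded region without vanishing throughout that region. The coarse-grained response is then confined neither to rays nor to a neighbourhood of the load, whatever the localization properties of individual Laplacian eigenvectors.

The theorems have definite limits. The network is fixed and the contacts have finite strength. Uniform local rigidity excludes isostatic packings. For $\beta=0$ we have proved the nonlinear law (3.1), but we have not shown that the stress is unique on the yielded region, or that $\Lambda$ is positive definite. For that ensemble the linear law (3.2) remains conditional on the latter property. A quantitative version of Lemma 6 would be a natural route to removing this condition.
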